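\documentclass{amsproc}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Prescribing the Assouad dimension of a measure]{Measures with
prescribed Assouad dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hare, Mendivil and Zuberman proved that a compact set $E\subseteq\mathbb{R}$
with $\dim_A E>0$ is the support of a measure of any prescribed upper
Assouad dimension in $(\dim_A E,\infty]$. We give a short, self-contained
proof which uses no nested cubes.
\end{abstract}

\maketitle

\section{Introduction}

The upper Assouad dimension of a measure, $\dim_A\mu$, records how quickly
the mass of a ball can grow with its radius. It is at least the upper
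Assouad dimension of the support, and Volberg and Konyagin showed in
\cite{VK} that on a compact, doubling metric space the two can be made
arbitrarily close. Simpler constructions of doubling measures were later
given by Wu in \cite{Wu} and, through generalised nested cubes, by
K\"aenm\"aki, Rajala and Suomala in \cite{KRS}.

In \cite{HMZ}, Hare, Mendivil and Zuberman proved that if
$E\subseteq\mathbb{R}$ is compact and $\dim_A E>0$, then every
$D\in(\dim_A E,\infty]$ is the dimension of a measure with support $E$. They
distribute mass along selected paths in the tree of cubes from \cite{KRS},
with different constructions according to the shape of the tree. Suomala, in
\cite{S}, extended the result to complete metric spaces by the simplest
earlier argument known to us. He starts from both the cubes and the
one-parameter family of doubling measures of \cite{KRS}, proves that the
dimension is continuous in the parameter, and counts chains of cubes to show
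that it is unbounded.

The proof in this note rests on the observation that, on the line, a
positive Assouad dimension can be multiplied by any given factor
$p\in(1,\infty]$ by inserting one explicit density. The theorem of
\cite{HMZ} follows at once from this and the Volberg--Konyagin theorem. So
that no work is left to a citation, we also give a short proof of the latter
on the line: the required measure is any maximiser of a certain concave
functional. Only basic measure theory is used. We do not treat Suomala's
extension to metric spaces, or the companion results of \cite{HMZ} and
\cite{S} on the lower dimension.

Some of the ingredients are familiar. Studying an extremal measure by moving
a little of its mass is Frostman's method for equilibrium measures. Our
density combines the quantile transform with a power of the distance to a
porous set, a well known kind of doubling weight; see \cite{ALMV} and the
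references there. Related inequalities for the dimension of a quasisymmetric
image of a measure were obtained by Howroyd in \cite{H}. We are not aware of
an earlier appearance of the multiplication lemma or of this variational
argument.

\section{Definitions}

Throughout, $E$ is a non-empty compact subset of $\mathbb{R}$. After an
affine change of variable, we assume $E\subseteq[0,1]$. We write
$B(x,r)=(x-r,x+r)$, $|A|$ for the Lebesgue measure of $A$, and $N_r(A)$ for
the smallest size of a cover of $A$ by sets of diameter at most $r$. All
measures are finite and Borel, and $\|\sigma\|$ is the total variation of a
signed measure $\sigma$.

\begin{definition}
The upper Assouad dimension $\dim_A E$ is the infimum of the $t\geq0$ for
which there is a constant $C$ with
\[
N_r(E\cap B(x,R))\leq C(R/r)^t\qquad\text{for all }x\in E,\ 0<r\leq R.
\]
\end{definition}

\begin{definition}
A measure $\mu$ with support $E$ is \textbf{$t$-homogeneous} if there is a
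constant $C$ with
\[
\mu(B(x,R))\leq C(R/r)^t\mu(B(x,r))\qquad\text{for all }x\in E,\ 0<r\leq R.
\]
The infimum of such $t\geq0$ is $\dim_A\mu$, where $\inf\emptyset=\infty$.
\end{definition}

In \cite{HMZ} these inequalities are imposed only for small $R$. This gives
the same dimensions: for fixed $\rho>0$, compactness shows that finitely
many balls $B(x,\rho)$, $x\in E$, cover $E$ and that
$\inf_{x\in E}\mu(B(x,\rho))>0$.

We recall why every measure $\mu$ with support $E$ satisfies
\begin{equation}\label{easy}
\dim_A E\leq\dim_A\mu.
\end{equation}
Suppose $\mu$ is $t$-homogeneous and let $\{y_1,\dots,y_N\}$ be a maximal
$r/2$-separated subset of $E\cap B(x,R)$. The balls $B(y_i,r/4)$ are
disjoint subsets of $B(x,2R)$. As $B(x,2R)\subseteq B(y_i,3R)$, each carries
at least the fraction $C^{-1}(12R/r)^{-t}$ of its mass. Hence
$N_r(E\cap B(x,R))\leq N\leq C(12R/r)^t$.

\section{Upper Assouad Dimension}

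We first introduce the functional to be maximised. Fix a finite
$t>\dim_A E$ and put $\theta=t/(t+1)$, so that $0<\theta<1$ and
$\theta=t(1-\theta)$. For a signed measure $\sigma$ on $E$, let
\[
\Phi(\sigma)=\int_0^1H_\sigma(\rho)\,\frac{d\rho}{\rho},
\qquad\text{where}\quad
H_\sigma(\rho)=\rho^{\theta-1}\int_{\mathbb{R}}|\sigma(B(z,\rho))|^\theta\,dz.
\]
In the next lemma, $C$ denotes constants depending only on $E$ and $t$.

\begin{lemma}\label{functional}
(i) If $x\in E$ and $\sigma$ is a signed measure on $E\cap B(x,R)$ with
$\sigma(E)=0$, then $\Phi(\sigma)\leq C(\|\sigma\|R)^\theta$.

(ii) $\Phi$ attains a finite maximum on the set of probability measures on
$E$.
\end{lemma}

\begin{proof}
Fix $s$ with $\dim_A E<s<t$ and put $\eta=\theta-s(1-\theta)>0$. Let
$\sigma$ be any signed measure on $E\cap B(x,R)$ and let $\rho\leq R$. The
function $z\mapsto|\sigma(B(z,\rho))|$ has integral at most
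$2\rho\|\sigma\|$. It vanishes off the $\rho$-neighbourhood of
$E\cap B(x,R)$, which has measure at most $C\rho(R/\rho)^s$. By H\"older's
inequality,
\begin{equation}\label{small}
H_\sigma(\rho)\leq\rho^{\theta-1}(2\rho\|\sigma\|)^\theta
\bigl(C\rho(R/\rho)^s\bigr)^{1-\theta}
\leq C(\|\sigma\|R)^\theta(\rho/R)^\eta.
\end{equation}

(i) If $\sigma(E)=0$, then $\sigma(B(z,\rho))=0$ unless one of $z\pm\rho$
lies in $B(x,R)$. Such $z$ form a set of measure at most $4R$, so
$H_\sigma(\rho)\leq4(\|\sigma\|R)^\theta(R/\rho)^{1-\theta}$. Use this for
$\rho>R$ and (\ref{small}) for $\rho\leq R$, and integrate.

(ii) The probability measures on $E$ form a weakly compact, metrisable set.
If $\nu_n\to\nu$ in this set, then for each $\rho$ we have
$\nu_n(B(z,\rho))\to\nu(B(z,\rho))$ for all but countably many $z$, so
$H_{\nu_n}(\rho)\to H_\nu(\rho)$ by bounded convergence. Taking $R=2$ in
(\ref{small}) gives $H_{\nu_n}(\rho)\leq C\rho^\eta$ for $\rho\leq1$. Thus
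$\Phi$ is finite and, by dominated convergence, continuous.
\end{proof}

Our aim is the following result, which is Theorem 3.2 of \cite{HMZ}.

\begin{theorem}\label{main}
Suppose $E\subseteq\mathbb{R}$ is compact and $0<\dim_A E<D\leq\infty$. Then
$E$ is the support of a probability measure $\mu$ with $\dim_A\mu=D$.
\end{theorem}

We will find a measure of dimension less than $D$ and then raise its
dimension to $D$. The first step is the Volberg--Konyagin theorem for $E$.
The idea is that if a ball were too light, moving some nearby mass to its
centre would increase $\Phi$.

\begin{lemma}\label{maximiser}
A probability measure $\nu$ on $E$ which maximises $\Phi$ has support $E$
and is $t$-homogeneous.
\end{lemma}

\begin{proof}
Let $x\in E$ and $0<r\leq R\leq2$. Put
\[
m=\nu(B(x,R)),\qquad\sigma=m\delta_x-\nu|_{B(x,R)},\qquad
\nu_\tau=\nu+\tau\sigma\quad(0\leq\tau\leq1).
\]
Each $\nu_\tau=(1-\tau)\nu+\tau\nu_1$ is a probability measure on $E$. As
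$y\mapsto y^\theta$ is concave and subadditive, every ball $A=B(z,\rho)$
satisfies
\begin{equation}\label{loss}
\nu_\tau(A)^\theta-\nu(A)^\theta\geq
\tau\bigl(\nu_1(A)^\theta-\nu(A)^\theta\bigr)\geq-\tau|\sigma(A)|^\theta.
\end{equation}
In the region $|z-x|<\rho<r/2$ we have $x\in A\subseteq B(x,r)$, and so
\begin{equation}\label{gain}
\nu_\tau(A)^\theta-\nu(A)^\theta\geq(\tau m)^\theta-\nu(B(x,r))^\theta.
\end{equation}
With respect to $\rho^{\theta-2}\,dz\,d\rho$, this region has measure
$W=(2/\theta)(r/2)^\theta\geq r^\theta$. Integrating (\ref{gain}) over it
and (\ref{loss}) over the rest of $\mathbb{R}\times(0,1)$ gives
\[
0\geq\Phi(\nu_\tau)-\Phi(\nu)\geq
W\bigl((\tau m)^\theta-\nu(B(x,r))^\theta\bigr)-\tau\Phi(\sigma).
\]
Since $\|\sigma\|\leq2m$, Lemma \ref{functional}(i) provides
$K=K(E,t)\geq1$ such that
\[
\nu(B(x,r))^\theta\geq
(\tau m)^\theta\bigl(1-K\tau^{1-\theta}(R/r)^\theta\bigr).
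\]
Take $\tau=(2K)^{-(t+1)}(r/R)^t$, which makes the last factor equal to
$1/2$. Then
\[
\nu(B(x,r))\geq c\,(r/R)^t\,\nu(B(x,R)),\qquad
c=2^{-1/\theta}(2K)^{-(t+1)}.
\]
Because $\nu(B(x,2))=1$, this shows that $\nu$ has support $E$, and the
inequality extends to all $0<r\leq R$.
\end{proof}

The second step does not depend on how $\nu$ was obtained.

\begin{lemma}\label{multiply}
Let $\nu$ be a probability measure with support $E$ and
$\dim_A\nu=d\in(0,\infty)$. For every $p\in(1,\infty]$ there is a
probability measure $\mu$, with the same null sets as $\nu$, such that
$\dim_A\mu=pd$.
\end{lemma}

\begin{proof}
Let $q(y)=\min\{x:\nu((-\infty,x])\geq y\}$, $0<y<1$, be the quantile
function of $\nu$. It is non-decreasing and carries Lebesgue measure to
$\nu$, whether or not $\nu$ has atoms. Thus the preimage of a ball $A$ is an
interval of length $\nu(A)$.

Put $d_n=(1-1/n)d$. As $\nu$ is not $d_n$-homogeneous, there are $x_n\in E$
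and $0<r_n\leq R_n$ for which the intervals $I_n=q^{-1}(B(x_n,r_n))$ and
$J_n=q^{-1}(B(x_n,R_n))$ satisfy
\begin{equation}\label{witness}
T_n:=|J_n|/|I_n|\geq n(R_n/r_n)^{d_n}.
\end{equation}
Pick $u_n\in I_n$. From now on, restrict $n$ to a subsequence along which
$u_n$ converges to some $u$, each term being at most one third as far from
$u$ as the preceding one. Let $F$ be the set of these terms and define
\[
w(y)=\operatorname{dist}(y,F),\qquad
g(v)=\begin{cases}v^{p-1}&\text{if }p<\infty,\\
e^{-1/v}&\text{if }p=\infty,\end{cases}
\]
with $g(0)=0$. Let $\lambda$ be the measure $g(w(y))\,dy$ on $(0,1)$, and
let $\mu$ be $\lambda\circ q^{-1}$, normalised to have mass one. The density
$g\circ w$ is bounded, and is positive off the countable set $F\cup\{u\}$.
Hence $\mu$ and $\nu$ have the same null sets, and in particular the same
support.

For an interval $I\subseteq(0,1)$ of positive length, write $w_I=\sup_Iw$.
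We claim that
\begin{equation}\label{weight}
w_I\geq\frac{|I|}{16}\qquad\text{and}\qquad
\frac{|I|}{32}\,g\Bigl(\frac{w_I}{2}\Bigr)\leq\lambda(I)\leq|I|\,g(w_I).
\end{equation}
Indeed, one of the two outer quarters of $I$, say $Q$, is at distance at
least $|Q|$ from $u$. The distance to $u$ varies on $Q$ by a factor of at
most $2$, so $Q$ contains at most one point of $F$. One of the two open
halves of $Q$ therefore misses $F$, and $w\geq|I|/16$ at its midpoint. Since
$w$ is $1$-Lipschitz, it follows that $w\geq w_I/2$ on a subinterval of $I$
of length $|I|/32$. As $g$ is increasing, (\ref{weight}) follows.

For the upper bound on $\dim_A\mu$, we may assume $p<\infty$. If
$I\subseteq J$ are two such intervals, then
$w_J\leq w_I+|J|\leq17w_I|J|/|I|$, so (\ref{weight}) gives
\[
\lambda(J)/\lambda(I)\leq(34|J|/|I|)^p.
\]
Applying this to the preimages of concentric balls, we see that $\mu$ is
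$ps$-homogeneous whenever $\nu$ is $s$-homogeneous. Thus $\dim_A\mu\leq pd$.

For the lower bound, note that $w_{I_n}\leq|I_n|$ because $I_n$ meets $F$.
By (\ref{weight}),
\begin{equation}\label{lower}
\frac{\mu(B(x_n,R_n))}{\mu(B(x_n,r_n))}=\frac{\lambda(J_n)}{\lambda(I_n)}
\geq\frac{T_n}{32}\cdot\frac{g(|J_n|/32)}{g(|I_n|)}.
\end{equation}
If $p<\infty$, the right side equals $(T_n/32)^p$, which is at least
$(n/32)^p(R_n/r_n)^{pd_n}$ by (\ref{witness}). So $\mu$ is not
$s$-homogeneous for any $s<pd$, and $\dim_A\mu=pd$. If $p=\infty$, then for
large $n$ the right side of (\ref{lower}) is at least
$e^{(T_n-32)/|J_n|}\geq e^{T_n-32}$. This eventually exceeds $(T_n/32)^k$
for any fixed $k$, so in the same way $\dim_A\mu\geq kd$ for all $k$. As
$d>0$, we conclude that $\dim_A\mu=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $t$ with $\dim_A E<t<D$. Lemmas \ref{functional}(ii) and
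\ref{maximiser} give a probability measure $\nu$ with support $E$ and
$d=\dim_A\nu\leq t<D$. By (\ref{easy}), $d\geq\dim_A E>0$. Now apply Lemma
\ref{multiply} with $p=D/d$.
\end{proof}

\begin{remark}
The hypothesis $\dim_A E>0$ served only to ensure that $d>0$. For an
arbitrary compact $E\subseteq\mathbb{R}$, Lemma \ref{multiply} shows that
once a positive value is attained by a measure with support $E$, so is every
larger value. Positivity cannot be dropped, since Proposition 3.8 of
\cite{HMZ} exhibits a set for which the attained values are exactly $0$ and
$\infty$.
\end{remark}

\end{document}
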